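\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}
\newtheorem{Note}[Theorem]{Note}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eop}[1]{\nobreak\hfill$\bigstar_{\ref{#1}}$\par\medskip}

\title{On a $ZFC$ version of $\clubsuit$, without club guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\v zamonja and Shelah that,
for regular $\lambda$, the unbounded subsets of $S^{\lambda^+}_\lambda$
can be guessed by clubs of small order type. The earlier proofs rely on
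the theorems on partial squares and on club guessing, and need
$2^{\aleph_0}\le\lambda$ in one case. The present proof uses only
Fodor's Lemma and the basic properties of clubs. It treats all cases
together and needs no cardinal arithmetic.
\end{abstract}

\section{Introduction and background}

Ostaszewski's principle $\clubsuit$ asks for a ladder system on
$\omega_1$ such that every uncountable subset of $\omega_1$ contains one
of the ladders. It is independent of $ZFC$. At larger cardinals a weak
form of it is provable, in which the guesses may be longer and need only
meet the given set cofinally. The following is the main theorem of
\cite{DjSh}; see Notation \ref{notation} for the symbols.

\begin{Fact}[D\v zamonja--Shelah]\label{original}
Let $\theta<\kappa<\lambda$ be infinite regular cardinals, with
$\theta\ge\aleph_1$ or $\lambda\ge2^{\aleph_0}$. Let
$S^*\subseteq S^{\lambda^+}_\theta$ be a stationary set which reflects at
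stationarily many points of cofinality $\kappa$.
\underline{Then} there are a stationary $S'\subseteq S^*$ and clubs
$E_\beta$ of $\beta$, for $\beta\in S'$, each of order type
$<\lambda^\omega\cdot\kappa$, such that for every unbounded
$A\subseteq S^{\lambda^+}_\lambda$, stationarily many $\beta\in S'$
satisfy $\sup(A\cap\nacc(E_\beta))=\beta$.
\end{Fact}

The proof in \cite{DjSh} begins with Shelah's partial square theorem
\cite[\S4]{Sh351}, and applies his club guessing theorem
\cite[Ch.~III]{Shg} to make the square guess clubs of $\lambda^+$. It
then splits $S^*$ into $\aleph_0$ pieces which reflect simultaneously.
For this it applies club guessing again, at $\kappa$, or else uses
$2^{\aleph_0}\le\lambda$. Finally it combines the pieces with a
decomposition of ordinals of the Milner--Rado type \cite{MiRa}.

The shortest earlier treatment known to us is Shelah's note \cite{E20},
which works in a more general setting. It streamlines the last step and
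improves the bound on the order types to $\lambda^\omega$. At the
successor of a regular it still relies on the partial square theorem,
and its splitting still needs either club guessing or cardinal
arithmetic.

In \S\ref{main} we prove Fact \ref{original} without any of these tools.
We keep the outline of the earlier proofs, and make two changes. First,
the square which guesses clubs is replaced by arbitrary filtrations of
the ordinals below $\lambda^+$. The only coherence needed is that two
filtrations of one set agree on a club. Second, $S^*$ is split by counting
how many intervals of one ladder are met by another. This count can
always be raised by exactly one, so a single induction gives all the
pieces, also when $\kappa=\aleph_1$. As a by-product, the assumption
$2^{\aleph_0}\le\lambda$ disappears.

Several of the ideas come from earlier work. The filling of gaps in
Note \ref{fill}, and its use at the end of the proof, are from
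\cite{DjSh}, in the form given in \cite{E20}. The comparison of
filtrations is the opening step of Shelah's construction of partial
squares. The counting is an instance of Todor\v cevi\'c's oscillation
method \cite[Ch.~8]{To}. For successor $\kappa$, the statement of
Claim \ref{split} follows from much stronger colouring theorems of
Inamdar and Rinot \cite{IR1,IR2}. Partitions into simultaneously
reflecting sets are studied by Levine and Rinot \cite{LeRi}. No result
from these works is assumed below. The second theorem of \cite{DjSh}, a
consistency result for singular $\lambda$, is not considered here.

\begin{Notation}\label{notation}
We write $S^\delta_\kappa$ for $\{\alpha<\delta:\cf(\alpha)=\kappa\}$.
An ordinal $\alpha>0$ is a \emph{limit point} of $X$ if
$\sup(X\cap\alpha)=\alpha$. The members of $X$ which are limit points of
$X$ form $\acc(X)$, and the other members form $\nacc(X)$. A set $S$
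\emph{reflects} at $\delta$ if $S\cap\delta$ is stationary in $\delta$.
The power $\lambda^\omega$ and all products are those of ordinal
arithmetic.
\end{Notation}

\section{A $ZFC$ guessing of unbounded sets}\label{main}

\begin{Theorem}\label{thm}
Suppose that
\begin{description}
\item[(a)] $\theta<\kappa<\lambda$ are infinite regular cardinals,
\item[(b)] $S^*\subseteq S^{\lambda^+}_\theta$, and
$S_1=\{\delta\in S^{\lambda^+}_\kappa: S^*\text{ reflects at }\delta\}$
is stationary.
\end{description}
\underline{Then} there is $\langle E_\beta:\beta\in S^*\rangle$ such that
\begin{description}
\item[(i)] $E_\beta$ is a club of $\beta$ and
$\otp(E_\beta)<\lambda^\omega$,
\item[(ii)] for every unbounded $A\subseteq S^{\lambda^+}_\lambda$, the
set $\{\beta\in S^*:\sup(A\cap\nacc(E_\beta))=\beta\}$ is stationary.
\end{description}
\end{Theorem}

\begin{Remark}
Fact \ref{original} follows, in both of its cases, with $S'=S^*$.
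The plan is as follows. For $\delta\in S_1$ we cover $S^\delta_\lambda$
by the non-accumulation points of countably many short clubs. One of
these catches $A$ cofinally, but which one depends on $A$. So each
$\beta\in S^*\cap\delta$ takes the part below $\beta$ of one of the clubs,
and we arrange that every club is taken stationarily often.
\end{Remark}

\noindent{\bf Proof.}
For each limit $\gamma<\lambda^+$ fix a club $C_\gamma$ of $\gamma$ of
order type $\cf(\gamma)$. Let $C_0=\emptyset$ and
$C_{\gamma+1}=\{\gamma\}$.

\begin{Claim}\label{split}
For every ordinal $\tau$ of cofinality $\kappa$ there is a family
$G_\tau$ of at most $\kappa$ functions from $\tau$ to $\omega$ with the
following property. For every stationary $T\subseteq S^\tau_\theta$ there
is $g\in G_\tau$ such that $T\cap g^{-1}\{n\}$ is stationary in $\tau$
for all $n<\omega$.
\end{Claim}

\noindent{\bf Proof of the Claim.}
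An increasing continuous cofinal map from $\kappa$ to $\tau$ preserves
stationarity in both directions, as well as the cofinality of limit
ordinals. So we may assume $\tau=\kappa$.

For $w\subseteq\kappa$ of order type $\le\omega$, the \emph{intervals of
$w$} are the sets $[\xi,\xi')$ with $\xi<\xi'$ consecutive members of $w$.
Let $\osc(w,\beta)$ be the number of intervals of $w$ which $C_\beta$
meets. Let $G_\kappa$ consist of the functions
$\beta\mapsto\osc(C_\alpha\setminus\varepsilon,\beta)$, for
$\varepsilon<\alpha\in S^\kappa_{\aleph_0}$, with infinite values
replaced by $0$.

Fix a stationary $T\subseteq S^\kappa_\theta$. Say that $\eta<\kappa$ is
a \emph{gap} for $U\subseteq T$ if, for every $\zeta<\kappa$,
stationarily many $\beta\in U$ satisfy
$C_\beta\cap[\eta,\zeta)=\emptyset$.

\begin{Subclaim}\label{gap}
If $U\subseteq T$ is stationary, then every large enough $\eta<\kappa$ is
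a gap for $U$.
\end{Subclaim}

\noindent{\bf Proof of the Subclaim.}
Let $\zeta\in S^\kappa_\theta$. For $\beta\in U$ above $\zeta$, the set
$C_\beta\cap\zeta$ has size $<\theta$, so is bounded in $\zeta$. Hence
there is $\eta_\zeta<\zeta$ with $C_\beta\cap[\eta_\zeta,\zeta)=\emptyset$
for stationarily many $\beta\in U$. By Fodor's Lemma, $\eta_\zeta$ has
the same value for unboundedly many $\zeta$. This value is a gap for $U$,
and so is every larger ordinal below $\kappa$.
\eop{gap}

For finite nonempty $s\subseteq\kappa$ and $n<\omega$, let
$U_{s,n}=\{\beta\in T:\osc(s,\beta)=n\}$. Whenever $U_{s,n}$ is
stationary, use Fodor's Lemma and the Subclaim to choose
$\gamma_{s,n}$ and $\eta_{s,n}$ such that
\[
\max(s)\le\gamma_{s,n}<\eta_{s,n}
\quad\text{and}\quad
\eta_{s,n}\text{ is a gap for }
\{\beta\in U_{s,n}:\gamma_{s,n}\in C_\beta\}.
\]
The ordinals $\rho<\kappa$ closed under the partial function
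$(s,n)\mapsto\eta_{s,n}$ contain a club $D$ of $\kappa$. Choose a gap
$\varepsilon$ for $T$, and a limit point $\alpha>\varepsilon$ of $D$ with
$\alpha\in S^\kappa_{\aleph_0}$. Put $w=C_\alpha\setminus\varepsilon$.
We show by induction on $n$ that
\[
T_n=\{\beta\in T:\osc(w,\beta)=n\}
\]
is stationary, which will prove the Claim.

The set $T_0$ is stationary because $w\subseteq[\varepsilon,\alpha)$ and
$\varepsilon$ is a gap for $T$. Suppose that $T_n$ is stationary. Each
$\beta\in T_n$ belongs to $U_{w\cap\rho,n}$ for all large enough
$\rho\in D\cap\alpha$, and there are only countably many sets
$w\cap\rho$. So we can fix $\rho\in D\cap\alpha$ such that $s=w\cap\rho$
is nonempty and $U_{s,n}$ is stationary. Let $\xi'$ be the next member of
$w$ after $\max(s)$. Then
\[
\max(s)\le\gamma_{s,n}<\eta_{s,n}<\rho\le\xi'.
\]
Stationarily many $\beta\in U_{s,n}$ satisfy $\gamma_{s,n}\in C_\beta$
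and $C_\beta\cap[\eta_{s,n},\alpha)=\emptyset$. For such $\beta$, the set
$C_\beta$ meets exactly $n$ intervals of $w$ below $\max(s)$, it meets
$[\max(s),\xi')$, and it meets no later interval of $w$. Thus
$\beta\in T_{n+1}$.
\eop{split}

\begin{Claim}\label{cohere}
There are sets $X_\beta\subseteq\beta$ of size $<\lambda$, for
$\beta<\lambda^+$, a function $g$ from an ordinal into $\omega$, and a
stationary $R\subseteq S_1$, such that for every $\delta\in R$:
\begin{description}
\item[(1)] $C_\delta\subseteq X_\delta$, and $X_\beta=X_\delta\cap\beta$
for all $\beta\in C_\delta$,
\item[(2)] for every $n<\omega$, the set
$\{\beta\in S^*\cap\acc(C_\delta):g(\otp(X_\beta))=n\}$ is stationary
in $\delta$.
\end{description}
\end{Claim}

\noindent{\bf Proof of the Claim.}
Write each $\beta<\lambda^+$ as the union of a $\subseteq$-increasing
continuous sequence $\langle X_{\beta,i}:i<\lambda\rangle$ of sets of
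size $<\lambda$. For $\beta<\delta<\lambda^+$, the sets
$X_{\delta,i}\cap\beta$ form another such sequence for $\beta$. As
$\lambda$ is regular and uncountable, $X_{\delta,i}\cap\beta=X_{\beta,i}$
for club many $i<\lambda$.

Let $\delta\in S_1$. Since $|C_\delta|=\kappa<\lambda$, there is
$i<\lambda$ such that $C_\delta\subseteq X_{\delta,i}$ and
$X_{\delta,i}\cap\beta=X_{\beta,i}$ for all $\beta\in C_\delta$. Put
$\tau=\otp(X_{\delta,i})\in S^\lambda_\kappa$. The map
\[
\pi(\beta)=\otp(X_{\beta,i})=\otp(X_{\delta,i}\cap\beta)
\qquad(\beta\in C_\delta)
\]
is strictly increasing, continuous and cofinal in $\tau$. Hence
$T=\pi[S^*\cap\acc(C_\delta)]$ is a stationary subset of $S^\tau_\theta$.
Let $g\in G_\tau$ be given by Claim \ref{split} for $T$. Pulling back by
$\pi$, we see that $\delta$ satisfies (1) and (2) with this $g$ and the
sets $X_\beta=X_{\beta,i}$.

The pair $(i,g)$ depends on $\delta$, but it lies in the set
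$\lambda\times\bigcup\{G_\tau:\tau\in S^\lambda_\kappa\}$, which has size
$\lambda$. So one pair serves for all $\delta$ in a stationary
$R\subseteq S_1$.
\eop{cohere}

\noindent{\em Continuation of the Proof of Theorem \ref{thm}.}
Let $\delta<\lambda^+$ be a nonzero limit ordinal, and let $X$ be an
unbounded subset of $\delta$ of size $<\lambda$. Let $X^{(0)}$ be the
closure of $X$ in $\delta$, and let
\[
X^{(n+1)}=X^{(n)}\cup
\{\alpha<\delta:\alpha\in C_{\min(X^{(n)}\setminus\alpha)}\}.
\]
In words, the space just below each $\gamma\in X^{(n)}$ is filled with the
part of $C_\gamma$ which lies in it.

\begin{Note}\label{fill}
\begin{description}
\item[(1)] Each $X^{(n)}$ is a club of $\delta$ of order type
$<\lambda^\omega$. Moreover, every member of
$\acc(X^{(n+1)})\setminus X^{(n)}$ has cofinality $<\lambda$.

[Why? We use induction on $n$. The set $X^{(0)}$ is a club of size
$<\lambda$. Suppose that $\alpha<\delta$ is a limit point of $X^{(n+1)}$
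and $\alpha\notin X^{(n)}$. Let $\gamma=\min(X^{(n)}\setminus\alpha)$.
As $X^{(n)}$ is closed, $\sup(X^{(n)}\cap\alpha)<\alpha$, and $X^{(n+1)}$
agrees with $C_\gamma$ on the interval
$(\sup(X^{(n)}\cap\alpha),\alpha]$. So $\alpha\in\acc(C_\gamma)$, which
gives $\alpha\in X^{(n+1)}$ and $\cf(\alpha)<\lambda$. Finally,
$\otp(X^{(n+1)})\le(\lambda+1)\cdot\otp(X^{(n)})<\lambda^\omega$.]

\item[(2)] Every $\alpha\in S^\delta_\lambda$ belongs to
$\nacc(X^{(n)})$ for some $n$.

[Why? Let $\gamma_n=\min(X^{(n)}\setminus\alpha)$. If $\gamma_n>\alpha$,
then $\min(C_{\gamma_n}\setminus\alpha)\in X^{(n+1)}$, so
$\gamma_{n+1}<\gamma_n$. Hence there is a least $n$ with
$\alpha\in X^{(n)}$. We have $\alpha\notin\acc(X^{(n)})$, because
$|X^{(0)}|<\lambda$ if $n=0$, and by (1) if $n>0$.]

\item[(3)] If $\beta<\delta$ is a limit point of $X$, then
$(X\cap\beta)^{(n)}=X^{(n)}\cap\beta$ for all $n$.

[Why? This is clear for $n=0$. It passes from $n$ to $n+1$ because
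$\min(X^{(n)}\setminus\alpha)<\beta$ for all $\alpha<\beta$.]
\end{description}
\end{Note}

Take $\langle X_\beta:\beta<\lambda^+\rangle$, $g$ and $R$ from
Claim \ref{cohere}. For $\beta\in S^*$, put
\[
E_\beta=X_\beta^{(n)},\quad\text{where }n=g(\otp(X_\beta)),
\]
provided that $X_\beta$ is unbounded in $\beta$ and $g(\otp(X_\beta))$ is
defined. Otherwise put $E_\beta=C_\beta$. Clause (i) holds by
Note \ref{fill}(1).

For (ii), let $A\subseteq S^{\lambda^+}_\lambda$ be unbounded and let $E$
be a club of $\lambda^+$. Choose $\delta\in R$ which is a limit point of
both $A$ and $E$. Since $\cf(\delta)>\aleph_0$, Note \ref{fill}(2) gives
$n$ such that
\[
B=A\cap\nacc(X_\delta^{(n)})
\]
is unbounded in $\delta$. The common limit points of $B$ and $E$ below
$\delta$ form a club of $\delta$. By Claim \ref{cohere}(2), this club
contains some $\beta\in S^*\cap\acc(C_\delta)$ with
$g(\otp(X_\beta))=n$. By Claim \ref{cohere}(1), the set
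$X_\beta=X_\delta\cap\beta$ is unbounded in $\beta$. So
Note \ref{fill}(3) gives
\[
E_\beta=X_\beta^{(n)}=X_\delta^{(n)}\cap\beta.
\]
Therefore $A\cap\nacc(E_\beta)=B\cap\beta$, which is unbounded in
$\beta$. As $\beta\in S^*\cap E$, this proves (ii).
\eop{thm}

\end{document}
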